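\documentclass[reqno,12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title[Darboux integrable systems with integrals of high orders]{Darboux integrable systems with minimal integrals of arbitrarily high orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

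\begin{abstract}
Startsev's family of scalar Darboux integrable equations is extended to systems with any number $N$ of components. In a class of matrix hyperbolic systems we find all Darboux integrable members, their general solutions and the orders of their minimal integrals. These orders can all be arbitrarily high. We also prove that, for every Darboux integrable system, the quotient of the Vessiot algebra by its nilradical has dimension bounded in terms of $N$, and that it embeds in $\gl_N$ once the orders are high enough. The new systems attain $\gl_N$, and they are the only high-order systems that attain it with an abelian nilradical.
\end{abstract}

\maketitle

\section{Introduction: the results and the scheme of their proofs}
We study hyperbolic systems
\begin{equation}\label{hyp}
u_{xy}=F(x,y,u,u_x,u_y),\qquad u\in\CC^N .
\end{equation}
All functions are complex analytic, and all statements are local, near a generic point. Put $u_i=\partial^iu/\partial x^i$, $\bar u_i=\partial^iu/\partial y^i$, and let $D_x$, $D_y$ be the total derivatives with the mixed derivatives eliminated by~\eqref{hyp}. An \emph{$x$-integral of order $k>0$} is a function $w(x,y,u,u_1,\dots,u_k)$ such that $D_y(w)=0$ and the row $\partial w/\partial u_k$ is non-zero. This row is the \emph{symbol} of $w$. A set of $N$ $x$-integrals with linearly independent symbols is \emph{complete}, and a complete set with the least sum of orders is \emph{minimal}. Interchanging $x$ and $y$ gives the definitions for $y$-integrals, and likewise the $y$-version of each statement below. A system is \emph{Darboux integrable} if it has complete sets in both characteristics.

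The search for such equations goes back to Goursat~\cite{Gurs}; see the survey~\cite{ZhSok}. Recently Startsev~\cite{St} found all Darboux integrable equations
\begin{equation}\label{exe}
v_{xy}=D_x(\alpha(x,y)\rme^v)+D_y(\beta(x,y)\rme^{-v}),
\end{equation}
a class already considered by Moutard~\cite{Mout}, and showed that both their minimal integrals can have arbitrarily high orders. His proof rests on the Laplace cascade and on transformations studied in~\cite{St2}. For systems the cascade is not always available, because the Laplace invariants are degenerate matrices~\cite{Stdeg}. Linear systems were integrated in~\cite{ZhSt,ZhM} by means of generalized invariants, when these exist and terminate. Known nonlinear examples include the Toda chains, which always have a second-order integral, two-component systems with integrals of orders one and two~\cite{ZhK}, and the matrix and triangular systems in~\cite{AFV}.

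Our aim is to carry the result of~\cite{St} over to systems and to find out how far such an extension can go. Fix $d,r\ge1$. Let $a(x,y)$ and $b(x,y)$ be $(r+d)\times d$ matrices of rank $d$ such that
\begin{equation}\label{adj}
a_y=bq,\qquad b_x=ap
\end{equation}
for some $d\times d$ matrices $p(x,y)$, $q(x,y)$. For a matrix with $r+d$ rows, the superscripts $0$ and $1$ denote its first $r$ and last $d$ rows. We consider the following system for a $d\times r$ matrix $u$, so that $N=dr$:
\begin{equation}\label{sys}
\begin{gathered}
u_{xy}=D_y(A)A^{-1}u_x+D_x(B)B^{-1}u_y,\\
A=a^1-ua^0,\qquad B=b^1-ub^0 .
\end{gathered}
\end{equation}
Every equation~\eqref{exe} is point equivalent to~\eqref{sys} with $d=r=1$ (see the end of Section~\ref{nonlin}).

To describe the integrable cases, take integers $k_i,m_i\ge0$, $i=\overline{1,d}$, and put $n=r+d+\sum_i(k_i+m_i)$. Let $\eta(x)$ and $\xi(y)$ be $n\times d$ matrices with columns $\eta_i$ and $\xi_i$. Let $W$ be the matrix with the columns
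\[ \eta_i^{(j)}\quad(0\le j<k_i),\qquad \xi_i^{(j)}\quad(0\le j<m_i), \]
and let $\hat\eta$, $\hat\xi$ have the columns $\eta_i^{(k_i)}$, $\xi_i^{(m_i)}$. Denote by $S$ the first $r+d$ columns of the $n\times n$ identity matrix. Assume that $\Omega=(S\,|\,W)$ is invertible, let $T$ consist of the first $r+d$ rows of $\Omega^{-1}$, and assume that
\begin{equation}\label{wr}
a=T\hat\eta,\qquad b=T\hat\xi
\end{equation}
have rank $d$. The entries of $a$ and $b$ are ratios of double Wronskians, and we shall see that they satisfy~\eqref{adj}. We call the corresponding system~\eqref{sys} \emph{Wronskian}. We say that $\xi$ (or $\eta$) is \emph{spanning} if the values of its columns, taken at all points, span $\CC^n$. All these conditions hold for generic $\eta$ and $\xi$.

\begin{theorem}\label{main}
1) A system~\eqref{sys} is Darboux integrable if and only if a matrix fractional-linear change of $u$, with coefficients depending on $x$ and $y$, turns it into a Wronskian system.

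2) The general solution of a Wronskian system is
\[ u=\Psi^1(\Psi^0)^{-1},\qquad \Psi=T\Bigl(\int\eta\,w\,dx+\int\xi\,\bar w\,dy\Bigr), \]
where $w(x)$ and $\bar w(y)$ are arbitrary $d\times r$ matrices.

3) Let $\xi$ be spanning. Denote by $P_i$ the rows of $P=A^{-1}u_x$, and by $\gamma_{ij}$ the row of $\Omega^{-1}\hat\eta$ whose number is that of the column $\eta_i^{(j)}$ in $\Omega$. Put
\[ \nabla h=D_x(h)+h\,a^0P,\qquad \omega_i=(-\nabla)^{k_i}P_i-\sum_{j=0}^{k_i-1}(-\nabla)^j(\gamma_{ij}P). \]
List the rows $\nabla^s\omega_i$, $s\ge0$, in non-decreasing order of $k_i+s$. Let $\cR$ be the matrix formed by the first $r$ of them, and let $s_i$ be the number of its rows with index $i$. Then the entries of the rows
\begin{equation}\label{int}
J_i=(\nabla^{s_i}\omega_i)\,\cR^{-1},\qquad i=\overline{1,d},
\end{equation}
form a minimal set of $x$-integrals, and the order of $J_i$ is $k_i+s_i+1$.
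\end{theorem}

For non-spanning data the orders are given by \eqref{rho} and \eqref{count} below. With $r=1$, item~3) realizes any two lists of $N$ orders not less than~$2$. With $d=1$ and $r=N$, all minimal $x$-integrals have order $k_1+N+1$ and all minimal $y$-integrals have order $m_1+N+1$.

The next two theorems concern arbitrary systems~\eqref{hyp}. To a Darboux integrable system one assigns a finite-dimensional Lie algebra $\fg$, its \emph{Vessiot algebra}~\cite{AFV,AF}, which is invariant under point transformations; the definition is recalled in Section~\ref{vess}. Let $\fn$ be the nilradical (the largest nilpotent ideal) of $\fg$. The quotient $\fk=\fg/\fn$ is reductive.

\begin{theorem}\label{bound}
Let~\eqref{hyp} be Darboux integrable.

1) $\rk\fk\le N(N+4)$, and hence $\dim\fk\le4N^2(N+4)^2$.

2) If the orders of all $x$-integrals exceed $\dim\fk+1$, in particular if they exceed $4N^2(N+4)^2+1$, then $\fk$ embeds in $\gl_N$.

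3) For a Wronskian system with spanning $\eta$ and $\xi$, the algebra $\fg$ is $\gl_r\ltimes\Mat_{n\times r}$. Thus, for $d=1$, the case $\fk\cong\gl_N$ occurs with arbitrarily high orders in both characteristics.
\end{theorem}

\begin{theorem}\label{extr}
Let~\eqref{hyp} be Darboux integrable, $\fk\cong\gl_N$ and $\fn$ abelian. If the orders of all $x$- and $y$-integrals exceed $N^2+1$, then a point transformation $u\mapsto\tilde u(x,y,u)$ turns~\eqref{hyp} into a Wronskian system with $d=1$, $r=N$ and spanning $\eta$, $\xi$.
\end{theorem}

We do not claim that the numerical thresholds are optimal. Some condition on the orders in item~2) of Theorem~\ref{bound} is necessary: for $N$ uncoupled Liouville equations $\fk$ is the sum of $N$ copies of $\mathfrak{sl}_2$.

The system~\eqref{sys} is the quotient of a linear system by $GL_r$. In Section~\ref{lin} we describe the linear systems with complete sets of integrals without using Laplace invariants. The answer is a matrix form of Darboux's determinant formulas~\cite{Darb}. In Section~\ref{nonlin} we show that the integrals of~\eqref{sys} are exactly the invariants of the linear integrals. Symmetry reduction as a source of Darboux integrable systems is due to~\cite{AFV,AF}. Theorems~\ref{bound} and~\ref{extr} are obtained in Sections~\ref{vess} and~\ref{last} by studying the stabilizers of jets in $\fg$.

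\section{Linear systems with complete sets of integrals}\label{lin}
By~\eqref{adj}, the system
\begin{equation}\label{le}
\Psi_x=a\psi,\qquad \Psi_y=b\phi,\qquad \psi_y=p\phi,\qquad \phi_x=q\psi
\end{equation}
for columns $\Psi$, $\psi$, $\phi$ of heights $r+d$, $d$, $d$ is compatible. Its jet variables are $\Psi$, to which we assign order $0$, and $D_x^j\psi$, $D_y^j\phi$, to which we assign order $j+1$. Solving the Goursat problem, we can realize any finite jet by a solution.

A \emph{linear $x$-integral} is a linear form in $\Psi,\psi,D_x\psi,\dots$, with coefficients depending on $x$ and $y$, that is annihilated by $D_y$. Order $0$ is allowed here. Let $\rho_j$ be the number of linearly independent forms among the linear $x$-integrals of order at most $j$. We write $t_+=\max(t,0)$.

\begin{lemma}\label{direct}
The matrices~\eqref{wr} satisfy~\eqref{adj} with some $p$ and $q$. The corresponding system~\eqref{le} is equivalent to
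\begin{equation}\label{triv}
c_x=\eta w,\qquad c_y=\xi\bar w,\qquad w_y=0,\qquad \bar w_x=0,
\end{equation}
where $\Psi=Tc$ and
\begin{equation}\label{wi}
w_i=(-D_x)^{k_i}\psi_i-\sum_{j=0}^{k_i-1}(-D_x)^j(\gamma_{ij}\psi).
\end{equation}
Moreover,
\begin{equation}\label{rho}
\rho_j=\sum_{i=1}^d(j-k_i)_++\dim\Lambda_j ,
\end{equation}
where $\Lambda_j$ is the space of rows annihilating all values of $\xi$ and the vectors $\eta_i^{(s)}(x)$ with $0\le s<k_i-j$. In particular, $\Lambda_j=0$ if $\xi$ is spanning.
\end{lemma}
\begin{proof}
We start from~\eqref{triv} and write $c=S\Psi+W\chi$, so that $\Psi=Tc$. Let $\chi_{ij}$ and $\bar\chi_{ij}$ be the components of $\chi$ multiplying $\eta_i^{(j)}$ and $\xi_i^{(j)}$. Put
\[ \chi_{i,-1}=-w_i,\quad \bar\chi_{i,-1}=-\bar w_i,\quad \psi_i=-\chi_{i,k_i-1},\quad \phi_i=-\bar\chi_{i,m_i-1}. \]
The equation $c_x=\eta w$ becomes
\[ S\Psi_x+W\chi_x+\sum_{i=1}^d\sum_{j=0}^{k_i-1}\eta_i^{(j)}\chi_{i,j-1}=\hat\eta\psi . \]
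Multiplying it by $\Omega^{-1}$, we obtain $\Psi_x=a\psi$, the recurrence
\begin{equation}\label{rec}
\chi_{i,j-1}=-D_x(\chi_{ij})+\gamma_{ij}\psi,\qquad 0\le j<k_i,
\end{equation}
and expressions for $D_x(\bar\chi_{ij})$, $j\ge0$, as linear forms in $\psi$. Together with $\bar w_x=0$, the latter give $\phi_x=q\psi$ with a matrix $q(x,y)$. In the same way $\Psi_y=b\phi$ and $\psi_y=p\phi$. The two expressions for $\Psi_{xy}$ yield $(a_y-bq)\psi=(b_x-ap)\phi$, and~\eqref{adj} follows because $\psi$ and $\phi$ are independent variables.

The recurrence~\eqref{rec} gives~\eqref{wi} and shows that $\chi_{i,k_i-1-j}$ equals $-(-D_x)^j\psi_i$ up to terms of lower order. Hence the passage from the jet variables of~\eqref{le} to $\Psi$, $\chi$, $D_x^sw$, $D_y^s\bar w$ is triangular and invertible. This proves the equivalence.

A linear $x$-integral can now be written as $\lambda c+\sum_s\lambda_sD_x^sw$; derivatives of $\bar w$ cannot occur, as one sees from the highest of them. Applying $D_y$, we find that $\lambda$, $\lambda_s$ depend only on $x$ and that $\lambda(x)\xi(y)\equiv0$. Then $\lambda c=\lambda S\Psi+\sum\lambda\eta_i^{(s)}\chi_{is}$. The variables $\chi_{is}$ and $D_x^sw_i$ have orders $k_i-s$ and $k_i+s+1$, and their leading terms are independent. This gives~\eqref{rho}.
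\end{proof}

\begin{lemma}\label{conv}
Suppose that~\eqref{le} has $d$ linear integrals with independent symbols in each characteristic. Then a change $\Psi=G(x,y)\Psi'$ with an invertible matrix $G$ reduces it to a system~\eqref{le} with coefficients of the form~\eqref{wr}.
\end{lemma}
\begin{proof}
Differentiating the integrals, we may assume that all the $x$-integrals have the same order $k+1\ge2$ and all the $y$-integrals have the same order $m+1\ge2$. Collect them in columns $w=\sigma D_x^k\psi+\dots$ and $\bar w$, where $\det\sigma\ne0$. Let $z$ be the column with the blocks
\[ \Psi,\quad \psi,\dots,D_x^{k-1}\psi,\quad \phi,\dots,D_y^{m-1}\phi . \]
Then $z$, $D_x^sw$, $D_y^s\bar w$ are coordinates on the jets, and
\[ D_xz=Cz+Hw,\qquad D_yz=\bar Cz+\bar H\bar w . \]
The only non-zero block of $H$ is $\sigma^{-1}$, at the place of $D_x^{k-1}\psi$. Since $D_x$ and $D_y$ commute,
\[ C_y+C\bar C=\bar C_x+\bar CC,\qquad H_y=\bar CH,\qquad \bar H_x=C\bar H . \]
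Thus the system $Z_x=CZ$, $Z_y=\bar CZ$ has a solution equal to the identity matrix at the base point. The matrices $\eta=Z^{-1}H$ and $\xi=Z^{-1}\bar H$ depend only on $x$ and only on $y$, respectively, and $c=Z^{-1}z$ satisfies~\eqref{triv}.

We have $Z\eta^{(j)}=(\partial_x-C)^jH$. The $x$-derivatives of $\Psi$ and $D_y^i\phi$ do not contain $D_x^s\psi$ with $s>0$. Hence, by induction on $j<k$, the matrix $Z\eta^{(j)}$ has non-zero blocks only at the places of $D_x^{k-1-j}\psi,\dots,D_x^{k-1}\psi$, and the first of these blocks is $(-1)^j\sigma^{-1}$. The $\Psi$-block of $Z\eta^{(k)}$ is $(-1)^ka\sigma^{-1}$. Similar statements hold for $\xi$.

Take $k_i=k$ and $m_i=m$. We have shown that the columns of $ZW$ form a basis of the subspace $\Psi=0$. In particular, $\Omega$ is invertible near the base point. If $\tilde T$ consists of the first $r+d$ rows of $Z$, then $\tilde TW=0$, so $\tilde T=GT$ with the invertible matrix $G=\tilde TS$. The matrix $T\hat\eta=(-1)^kG^{-1}a\sigma^{-1}$ has rank $d$, and so does $T\hat\xi$. Since $\Psi=GTc$, Lemma~\ref{direct} completes the proof.
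\end{proof}

\section{Integrals of the nonlinear systems}\label{nonlin}
For a system~\eqref{hyp}, let $\pi_j$ be the maximal number of $x$-integrals of order at most $j$ that are functionally independent together with $x$. The first lemma is standard (cf.~\cite{ZMHS}); we include a proof in the form we need.

\begin{lemma}\label{symb}
The difference $\pi_j-\pi_{j-1}$ is the dimension of the span of the symbols of all $x$-integrals of order at most $j$. Hence a complete set exists if and only if $\pi_j-\pi_{j-1}=N$ for large $j$. A complete set with orders $\kappa_i$ is minimal if and only if $\pi_j=\sum_i(j+1-\kappa_i)_+$ for all $j$. In this case every $x$-integral is a function of $x$, the members of the set and their $x$-derivatives.
\end{lemma}
\begin{proof}
The operator $D_x$ maps an integral to an integral with the same symbol. So we can choose integrals $f=(f_1,\dots,f_s)$ of order exactly $j$ whose symbols form a basis of the span in question. Any integral of order at most $j$ has the form $\Phi(x,y,u,\dots,u_{j-1},f)$. The $y$-derivatives of $u,\dots,u_{j-1}$ do not contain $u_j$. Therefore $D_y(\Phi)=0$ implies that $\Phi(x,y,u,\dots,u_{j-1},C)$ is annihilated by $D_y$ for every constant $C$. Thus the differential of $\Phi$ is a combination of $dx$, $df$ and the differentials of integrals of lower order. This proves the first assertion. The others follow by choosing bases of the increasing spaces of symbols successively.
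\end{proof}

Now let $\Psi$, $\psi$, $\phi$ be matrices with $r$ columns, each column satisfying~\eqref{le}. The group $GL_r$ acts on them by right multiplication. Put
\[ u=\Psi^1(\Psi^0)^{-1},\qquad P=\psi(\Psi^0)^{-1},\qquad Q=\phi(\Psi^0)^{-1}. \]
Then~\eqref{le} gives
\begin{equation}\label{PQ}
u_x=AP,\quad u_y=BQ,\quad P_y=pQ-Pb^0Q,\quad Q_x=qP-Qa^0P .
\end{equation}
By~\eqref{adj}, $D_x(B)=Ap-u_xb^0$ and $D_y(A)=Bq-u_ya^0$. So, given the first two equations in~\eqref{PQ}, each of the last two is equivalent to~\eqref{sys}. Conversely, for a solution of~\eqref{sys} the system $\Psi^0_x=a^0P\Psi^0$, $\Psi^0_y=b^0Q\Psi^0$ is compatible by~\eqref{adj} and~\eqref{PQ}, and it restores a solution of~\eqref{le}.

Up to terms of lower order, $u_{j+1}=A\,D_x^j(\psi)(\Psi^0)^{-1}$. Consequently, the functions of the jet variables of~\eqref{sys} are precisely the $GL_r$-invariant functions of the jet variables of the matrix system~\eqref{le}. This identification preserves orders and total derivatives.

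\begin{lemma}\label{inv}
Let $L$ be the $\rho_j\times r$ matrix obtained by applying a basis of the linear $x$-integrals of order at most $j$ to the $r$ columns. The $x$-integrals of~\eqref{sys} of order at most $j$ are the $GL_r$-invariant functions of $x$ and $L$. In particular,
\begin{equation}\label{count}
\pi_j=r\,(\rho_j-r)_+ .
\end{equation}
\end{lemma}
\begin{proof}
Such functions are clearly annihilated by $D_y$. Conversely, regard an integral $J$ of order at most $j$ as a function of $x,y,\Psi,\psi,\dots,D_x^{j-1}\psi$. Choose a solution of the matrix system~\eqref{le} through a generic jet and linearize the identity $D_y(J)=0$ on it. We see that the differential of $J$ with respect to the variables of any one column, evaluated on this solution, is a linear $x$-integral. Hence, for fixed $x$ and $y$, $dJ$ is a combination of the differentials of the entries of $L$, and $J=\Phi(x,y,L)$. Then $D_y(J)=\Phi_y=0$. Finally, a generic $GL_r$-orbit in the space of $\rho_j\times r$ matrices has codimension $r(\rho_j-r)_+$.
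\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a Wronskian system, \eqref{rho} and \eqref{count} give $\pi_j-\pi_{j-1}=dr$ for large $j$. The same holds in the other characteristic, so the system is Darboux integrable by Lemma~\ref{symb}.

Conversely, let~\eqref{sys} be Darboux integrable. Differentiate a complete set to a common order $j$. Its members have independent derivatives with respect to the $dr$ entries of $D_x^{j-1}\psi$, and they are functions of $x$ and $L$ by Lemma~\ref{inv}. Hence the coefficient of $D_x^{j-1}\psi$ in $L$ has rank $d$. Together with its $y$-version, this allows us to apply Lemma~\ref{conv}. The change $\Psi=G\Psi'$ induces a fractional-linear change of $u$, and item~1) is proved. Item~2) follows from Lemma~\ref{direct} and the restoration of $\Psi$ from $u$.

For item~3), note that $\nabla(h(\Psi^0)^{-1})=D_x(h)(\Psi^0)^{-1}$. By~\eqref{wi}, $\nabla^s\omega_i=D_x^s(w_i)(\Psi^0)^{-1}$. The factors $(\Psi^0)^{-1}$ cancel in~\eqref{int}, so $J_i$ is an invariant function of the rows $D_x^sw_l$, and its entries are integrals.

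Let $j_0$ be the largest order of a row of $\cR$. Every $J_i$ has order $k_i+s_i+1\ge j_0$. If this order exceeds $j_0$, the symbol of $J_i$ involves only the row $\psi_i$, and does so non-degenerately. If it equals $j_0$, the symbol also involves the rows $\psi_l$ for which $\cR$ has a row of order $j_0$ with index $l$. For such $l$, however, $J_l$ has order $j_0+1$. The matrix of symbols is therefore block triangular, and the set~\eqref{int} is complete. Since $\sum_is_i=r$, formulas~\eqref{rho} and~\eqref{count} give
\[ \pi_j=r\Bigl(\sum_i(j-k_i)_+-r\Bigr)_+=r\sum_i(j-k_i-s_i)_+ . \]
By Lemma~\ref{symb}, the set is minimal.
\end{proof}

Let us return to~\eqref{exe}. Its solutions are $v=\ln(\bar\Phi/\Phi)$, where $\Phi_y=-\alpha\bar\Phi$ and $\bar\Phi_x=\beta\Phi$. Take an invertible matrix $\Gamma$ whose columns solve this linear system, and let $a$, $b$ be the columns of $\Gamma^{-1}$. Then~\eqref{adj} holds, and $\Psi=\Gamma^{-1}(\Phi,\bar\Phi)^{\top}$ satisfies~\eqref{le}. Thus~\eqref{exe} is point equivalent to~\eqref{sys} with $d=r=1$. In this case Theorem~\ref{main} gives the equations of~\cite{St} in another parametrization; those with a first-order integral come from non-spanning data.

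\section{Restrictions on the Vessiot algebra}\label{vess}
Let~\eqref{hyp} be any Darboux integrable system. Fix minimal sets of integrals and an integer $K\ge3$ greater than all their orders. Let $M$ be the manifold with coordinates $x,y,u,u_j,\bar u_j$, $j\le K$, and let $o\in M$ be a generic point. Denote by $I$ the collection consisting of $x$, the minimal $x$-integrals and their $x$-derivatives of order at most $K$.

Let $\cH$ be the distribution spanned by $\partial/\partial u_K$ and by $D_x$ with the term containing $u_{K+1}$ omitted. Since the symbols are independent, $\cH$ has a frame $X_0,\dots,X_N$ that projects to vector fields on the space of the variables $I$. Namely, $X_1,\dots,X_N$ are the combinations of $\partial/\partial u_K$ dual to the members of $I$ of order $K$, while $X_0$ annihilates these members and $X_0(x)=1$. Define $\bar I$, $\bar\cH$ and $Y_0,\dots,Y_N$ symmetrically. Let $\cV$ be the bundle of vectors annihilating $I$ and $\bar I$. Let $M_1$ and $M_2$ be the level sets of $\bar I$ and $I$, respectively, through $o$.

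The \emph{Vessiot algebra} $\fg$ consists of the vector fields on $M_1$ that preserve $\cH$ and annihilate $I$. Up to isomorphism, it does not depend on the choices made~\cite{AFV,AF}. Let $\bar\fg$ be the analogous algebra on $M_2$. The following lemma is the quotient representation of Anderson, Fels and Vassiliou~\cite{AFV} for systems~\eqref{hyp}. We give a short proof, since we shall use the details.

\begin{lemma}\label{afv}
The distribution $\cH$ is bracket generating on $M_1$. The fields of $\fg$ commute with all $X_i$, and evaluation at any point maps $\fg$ isomorphically onto $\cV$. The rule $\bar\zeta(o)=-\zeta(o)$ defines a Lie algebra isomorphism $\fg\to\bar\fg$. There is a submersion $\Sigma\colon M_1\times M_2\to M$ that takes $X_i$ on $M_1$ and $Y_i$ on $M_2$ to the same fields on $M$, and whose fibres are the orbits of the fields $\zeta+\bar\zeta$.
\end{lemma}
\begin{proof}
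The bracket $[X_i,Y_j]$ lies in $\cH+\bar\cH$ and annihilates $I$ and $\bar I$, so it is zero. Hence the Lie algebras $\cL$ and $\bar\cL$ generated over $\CC$ by the $X_i$ and by the $Y_j$ commute. The first integrals of $\cH$ are the functions of $\bar I$ by Lemma~\ref{symb}. Thus $\cL$ spans the tangent spaces to the level sets of $\bar I$, and similarly for $\bar\cL$.

The fields of $\bar\cL$ project to the space of the variables $\bar I$. Therefore suitable combinations of them, with coefficients depending on $\bar I$, form a frame of $\cV$. This frame commutes with $\cL$, so its restriction to $M_1$ lies in $\fg$. For any $\zeta\in\fg$ the bracket $[\zeta,X_i]$ lies in $\cH$ and annihilates $I$, so it is zero. A field commuting with the transitive algebra $\cL$ is determined by one of its values. Hence our frame is a basis of $\fg$.

This frame commutes with the similar frame built from $\cL$, so $\fg$ and $\bar\fg$ commute on $M_1\cap M_2$. The fields $\zeta_1+\bar\zeta_1$ and $\zeta_2+\bar\zeta_2$ vanish at $o$, and hence so does their bracket $[\zeta_1,\zeta_2]+[\bar\zeta_1,\bar\zeta_2]$. This gives the isomorphism.

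For compositions $\varphi$, $\bar\varphi$ of local flows of $\cL$, $\bar\cL$, put
\[ \Sigma(\varphi(o),\bar\varphi(o))=\varphi(\bar\varphi(o))=\bar\varphi(\varphi(o)). \]
The last two expressions show that $\Sigma$ is well defined and intertwines the flows. Its differential annihilates $\zeta+\bar\zeta$ at $(o,o)$, and therefore everywhere. A dimension count completes the proof.
\end{proof}

For $0\le j<K$, let $\cF_j$ be the span of $\partial/\partial u_l$ with $j<l\le K$. Since $F$ contains no derivatives of order above one,
\[ \cF_{K-1}=\langle X_1,\dots,X_N\rangle,\qquad \cF_{j-1}=\cF_j+[X_0,\cF_j]\quad(j\ge1). \]
So each $\cF_j$ is $\fg$-invariant, and $\fg$ acts on the local leaf space $Q_j=M_1/\cF_j$. The field $X_0$ takes functions on $Q_j$ to functions on $Q_{j+1}$. The stabilizer of the image of $o$ in $Q_j$ is
\[ \fa_j=\{\zeta\in\fg:\ \zeta(o)\in\cF_j\}. \]
Define $\bar\cF_j$, $\bar Q_j$ and $\fb_j$ symmetrically, identifying $\bar\fg$ with $\fg$. Then
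\begin{equation}\label{codim}
\dim\fa_0/\fa_1\le N,\qquad \fa_0\cap\fb_0=0,\qquad \dim\fg/(\fa_0+\fb_0)=N .
\end{equation}
The first two relations are obvious. For the third, the map $du\colon\cV_o\to\CC^N$ is onto because the symbols are independent. A vector in its kernel is the sum of vectors from $\cF_0$ and $\bar\cF_0$, and each summand annihilates both $I$ and $\bar I$.

The algebra $\fa_1$ acts on $T_oQ_1$ by Lie brackets and preserves the $N$-dimensional subspace $\cU=(\cF_0/\cF_1)_o$. Denote this representation by $\tau\colon\fa_1\to\gl(\cU)$. The next proof uses the usual filtration of the symmetries of a distribution~\cite{Tan}.

\begin{lemma}\label{nil}
If $\zeta\in\fa_1$ and $\tau(\zeta)$ is nilpotent, then $\ad\zeta$ is nilpotent on $\fg$.
\end{lemma}
\begin{proof}
The distribution $\cH+\cF_0$ descends to an invariant bracket generating distribution $\Delta$ on $Q_1$. We have $\cU=\Delta_o\cap\ker dx$ and $\zeta(x)=0$, so $\zeta$ acts nilpotently on $\Delta_o$. The iterated brackets of $\Delta$ define a flag in $T_oQ_1$ whose successive quotients are quotient modules of tensor powers of $\Delta_o$. Hence $\zeta$ acts nilpotently on $T_oQ_1$.

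The action of $\fg$ on $Q_1$ is faithful, because a field that commutes with $X_0$ and annihilates $u$ also annihilates all $u_j$. Filter $\fg$ by the order of vanishing at $o\in Q_1$. By analyticity this filtration ends with zero. Its quotients embed equivariantly in the spaces $S^j(T_o^*Q_1)\otimes T_oQ_1$, on which $\zeta$ is nilpotent.
\end{proof}

\begin{lemma}\label{grow}
If an ideal of $\fg$ has the same number of independent invariants on $Q_j$ and on $Q_{j+1}$, then these invariants are functions of $x$.
\end{lemma}
\begin{proof}
Let $x,f_1,\dots,f_s$ be a basis of the invariants on $Q_j$. The functions $X_0(f_i)$ are invariants on $Q_{j+1}$, so $X_0(f_i)=\Phi_i(x,f)$. If $s>0$, this system of ordinary differential equations has a non-constant first integral. It is annihilated by $X_0$ and $\cF_j$, and hence by $\cH$. This is impossible, since $\cH$ is bracket generating on $M_1$.
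\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $\varrho$ be the direct sum of the composition factors of the adjoint representation of $\fg$. Its kernel is $\fn$ (see~\cite[Ch.~I, \S4]{Bour}), so it is a faithful completely reducible representation of $\fk$. A subalgebra of $\fk$ consisting of $\varrho$-nilpotent elements is nilpotent, so it lies in a Borel subalgebra. The weights of $\varrho$ span the dual of the Cartan subalgebra. Therefore this subalgebra lies in the sum of the positive root spaces, and its dimension is at most $(\dim\fk-\rk\fk)/2$.

1) Let $\fa'\subset\fa_1$ be the preimage under $\tau$ of the strictly upper triangular matrices, and define $\fb'\subset\fb_1$ similarly. By Lemma~\ref{nil}, the above estimate applies to the images of $\fa'$ and $\fb'$ in $\fk$. By~\eqref{codim}, the codimension of $\fa'+\fb'$ in $\fg$ is at most
\[ N+2\bigl(N+N(N+1)/2\bigr)=N(N+4). \]
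Hence $\dim\fk\le N(N+4)+\dim\fk-\rk\fk$, which is the bound for the rank. The list of simple Lie algebras shows that $\dim\fk\le4(\rk\fk)^2$ for every reductive $\fk$.

2) Let $\kappa$ be the least order of an $x$-integral. For $j<\kappa$ the independence of the symbols implies $\cV+\cF_j=TM_1\cap\ker dx$. So $\fg$ is transitive on the level sets of $x$ in $Q_j$, and the number of independent invariants of $\fn$ on $Q_j$, other than $x$, is
\[ \nu_j=\dim\fg/(\fa_j+\fn)\le\dim\fk . \]
If $\nu_1>0$, then $\nu_1<\nu_2<\dots<\nu_{\kappa-1}$ by Lemma~\ref{grow}, and so $\kappa-1\le\dim\fk$. Under our assumption, therefore,
\begin{equation}\label{onto}
\fa_1+\fn=\fg .
\end{equation}

Let $\tau'$ be the direct sum of the composition factors of $\tau$. By Lemma~\ref{nil} and~\eqref{onto}, the image of $\ker\tau'$ in $\fk$ is an ideal consisting of $\varrho$-nilpotent elements. By Engel's theorem it acts trivially on every irreducible summand of $\varrho$, so it is zero. Thus $\fk$ is a quotient of the reductive algebra $\tau'(\fa_1)\subset\gl_N$, and hence is isomorphic to an ideal of this algebra.

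3) By Section~\ref{nonlin}, $M$ is the quotient by $GL_r$ of the space of the matrix variables $x$, $y$, $c$, $D_x^sw_i$, $D_y^s\bar w_i$ of~\eqref{triv} of order at most $K$. Normalize to the identity the $r\times r$ matrix of rows $D_y^s\bar w_i$ that enters the $y$-version of~\eqref{int}. Then $\bar I$ is equivalent to $y$ and the remaining such rows, and $x$, $c$, $D_x^sw_i$ are coordinates on $M_1$. The transformations
\[ (c,w)\mapsto(cg+c_0,\,wg),\qquad g\in GL_r,\quad c_0\in\Mat_{n\times r}, \]
preserve $\cH$ and $I$. They act locally simply transitively on the level sets of $I$. By Lemma~\ref{afv}, their generators form $\fg$. Its nilradical is $\Mat_{n\times r}$.
\end{proof}

\section{Systems attaining the bound}\label{last}
\begin{proof}[Proof of Theorem~\ref{extr}]
We first determine $\fg$, then its action on $Q_0$ and $\bar Q_0$, and finally the system.

By~\eqref{onto}, the abelian algebra $\fn$ is transitive on the level sets of $x$ in $Q_0$ and $Q_1$. Choose coordinates $x,\theta$ on $Q_0$ in which $v\in\fn$ acts as the translation of $\theta$ by $\Theta(x)v$, where $\Theta(x)$ is a surjective linear map. The functions $x$, $\theta$, $X_0(\theta)$ determine a point of $Q_1$, and $v$ translates $X_0(\theta)$ by $\Theta'(x)v$. Put
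\[ \fn_j(x)=\ker\Theta(x)\cap\dots\cap\ker\Theta^{(j)}(x). \]
For $j=0,1$ this is the stabilizer in $\fn$ of any point of $Q_j$ over $x$. By~\eqref{onto}, $\fn_0(x)$ is a submodule of the $\fk$-module $\fn$. The sections of $\fn_{j+1}$ are those sections of $\fn_j$ whose derivatives lie in $\fn_j$. Hence all $\fn_j$ are submodules, and differentiation induces injective homomorphisms
\[ \fn_{j+1}/\fn_{j+2}\to\fn_j/\fn_{j+1}. \]

Evaluation at $o$ gives an isomorphism of $\fa_1$-modules $\fn_0/\fn_1\cong\cU$. In the proof of Theorem~\ref{bound} we saw that $\fk$ is a quotient of $\tau'(\fa_1)$. Since $\dim\fk=N^2$, the representation $\tau$ is irreducible and identifies $\fk$ with $\gl(\cU)$. So each $\fn_j/\fn_{j+1}$ is either zero or isomorphic to $\cU$. The isomorphism class of $\fn_0/\fn_1$ does not depend on $x$, because it varies continuously among the finitely many composition factors of $\fn$.

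The intersection of all $\fn_j$ acts trivially on $Q_1$ and is therefore zero. Let $\fn_{k-1}(x)\cong\cU$ be the last non-zero term. Its sections and their derivatives of order less than $k$ span $\fn_0(x)$. Thus the ideal $\fn'=\sum_x\fn_{k-1}(x)$ is a direct sum of copies of $\cU$ and contains all $\fn_0(x)$. It has $\dim\fn/\fn'$ independent invariants other than $x$ both on $Q_0$ and on $Q_1$. By Lemma~\ref{grow}, $\fn'=\fn$. We can therefore write $\fn=\CC^n\otimes\cU=\Mat_{n\times N}$ and
\[ \fn_0(x)=\langle\eta(x),\dots,\eta^{(k-1)}(x)\rangle\otimes\cU, \]
where $\eta$ is a spanning column. In the same way, the stabilizer in $\fn$ of a point of $\bar Q_0$ is $\langle\xi(y),\dots,\xi^{(m-1)}(y)\rangle\otimes\cU$ with a spanning column $\xi$.

Let $e\in\fg$ represent the identity of $\gl(\cU)$. Then $\ad e$ is a projection of $\fg$ onto $\fn$, and its kernel is a complementary subalgebra $\gl_N$. So $\fg=\gl_N\ltimes\Mat_{n\times N}$. We have $\dim\fa_0=N^2+kN$ and $\dim\fb_0=N^2+mN$. Hence~\eqref{codim} shows that $W$ has rank $k+m$ and that $n=k+m+N+1$.

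The fields of $\fg$ normalize the translations, so they are affine in $\theta$. After a shift of $\theta$ by a function of $x$, the element $e$ acts, up to sign, as the Euler field, and its centralizer acts linearly. The action on $Q_0$ is then induced, via $\theta=\Theta(x)c$, by the standard affine action of $\fg$ on $c\in\Mat_{n\times N}$.

For fixed $x$, the pairs $(\theta,X_0(\theta))$ fill an open part of an affine subspace parallel to $\{(\Theta c,\Theta'c)\}$. This subspace is invariant under the Euler field $e$, so it passes through the origin. Consequently, along an integral curve of $X_0$ we can write $\theta=\Theta c$ and $\theta'=\Theta'c$ with some curve $c(x)$. It follows that $\Theta c'=0$, that is, $c'=\sum_{j<k}\eta^{(j)}h_j$ with rows $h_j(x)$. Integrating by parts, we change $c$ by a section of $\fn_0$ and obtain $c'=\eta w(x)$. Similarly, an integral curve of $Y_0$ is represented by a curve $\bar c(y)$ with $\bar c'=-\xi\bar w(y)$.

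The distributions $\cF_0$, $\bar\cF_0$ are spanned by iterated brackets of the $X_i$ and of the $Y_i$. By Lemma~\ref{afv}, $u\circ\Sigma$ is therefore a $\fg$-invariant function on $Q_0\times\bar Q_0$. The action on this product is locally free by~\eqref{codim}. Choose a basis of $\CC^n$ in which $\Omega$ is invertible. The invariants of $\fn$ on the product are $x$, $y$ and the $(N+1)\times N$ matrix $\Psi=T(c-\bar c)$, on which $\gl_N$ acts by right multiplication. Local freeness means that $\Psi$ has rank $N$, and we may adjust the basis so that $\det\Psi^0\ne0$. Then $x$, $y$ and $\tilde u=\Psi^1(\Psi^0)^{-1}$ form a full set of invariants of $\fg$. Thus $u\mapsto\tilde u$ is a point transformation.

The map $\Sigma$ takes pairs of integral curves of $X_0$ and $Y_0$ to solutions of~\eqref{hyp}, and the first jets of these solutions fill an open set. For each of them $c-\bar c$ satisfies~\eqref{triv}. The columns $a=T\hat\eta$ and $b=T\hat\xi$ are non-zero, since otherwise $\tilde u_x$ or $\tilde u_y$ would vanish on all these solutions. By Theorem~\ref{main}, $\tilde u$ solves the Wronskian system defined by $\eta$ and $\xi$. Two systems~\eqref{hyp} that share a family of solutions with an open set of first jets coincide.
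\end{proof}

Item~3) of Theorem~\ref{bound} also shows that the Wronskian systems with spanning data are not disguised forms of simpler ones. The Vessiot algebra of a linear system consists of translations and is abelian, and that of a direct product is a direct sum. The algebra $\gl_r\ltimes\Mat_{n\times r}$ is neither: its centre is zero, and each non-zero ideal contains a faithful $\gl_r$-submodule of the nilradical. Hence none of these systems is point equivalent to a linear system or to a product of Darboux integrable systems, in particular of equations~\eqref{exe}. For $N>1$ we have not met them in the literature. The classification of the systems with $\fk\cong\gl_N$ and a non-abelian nilradical is not addressed here.

For example, take $d=1$, $r=N$, $k=k_1\ge1$, $m=m_1\ge1$, $\eta(x)=(x^{n-1},\dots,x,1)^{\top}$ and $\xi(y)=\eta(y)$. Identify a row $\lambda$ of length $n$ with the polynomial $\lambda\eta(t)$. The row $(-u,1)T$ annihilates $W$ and $c$, so it is proportional to a polynomial
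\[ \Pi=(t-x)^k(t-y)^m(t-z^1)\cdots(t-z^N),\qquad \Pi c=0, \]
and the roots $z^i$ can replace $u$. By~\eqref{triv}, the polynomials $\Pi_x$, $\Pi_y$, $\Pi_{xy}$ also annihilate $c$. They have degree at most $n-2$ and are divisible by $(t-x)^{k-1}(t-y)^{m-1}$. For generic $c$, the polynomials with these three properties form a plane, so $\Pi_{xy}=\mu\Pi_x+\bar\mu\Pi_y$. After division by $\Pi$, the residues at $t=x$ and $t=y$ determine $\mu$ and $\bar\mu$, and the residues at $t=z^i$ give
\begin{align*}
z^i_{xy}=\sum_{j\ne i}\frac{z^i_xz^j_y+z^j_xz^i_y}{z^i-z^j}
&+z^i_x\Bigl(\frac{m}{z^i-y}+\frac{m}{y-x}+\sum_{j=1}^N\frac{z^j_y}{z^j-x}\Bigr)\\
&+z^i_y\Bigl(\frac{k}{z^i-x}+\frac{k}{x-y}+\sum_{j=1}^N\frac{z^j_x}{z^j-y}\Bigr).
\end{align*}
This system is Darboux integrable. Its $N$ minimal $x$-integrals have order $k+N+1$, its $N$ minimal $y$-integrals have order $m+N+1$, and the Levi factor of its Vessiot algebra is $\mathfrak{sl}_N$.

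\end{document}
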